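\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
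\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Parity of ranks of Jacobians and of ray class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finiteness of Tate--Shafarevich groups imposes a parity law
on ray class groups. It concerns the $2$-rank of the ray class group of
modulus~$2$ of a totally imaginary field in which $2$ generates the square
of an ideal. We determine the parity of its isotypic pieces in dihedral
extensions, and deduce number field analogues of the theorems of Milnor and
Lee on free actions of finite groups on manifolds. The proof compares the
class group with the $2$-Selmer group of a hyperelliptic Jacobian, whose
rank is then computed modulo~$2$ at an odd prime.
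\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rank of an abelian variety over a number field is hard to compute, but
its parity is expected to be a sum of local terms, given by the root
numbers. For elliptic curves, T.~and V.~Dokchitser (\cite{DD} Thm.~1.2)
deduced this from the following statement.

\begin{conjecture}[Shafarevich--Tate]\label{st}
The group $\sha(A/K)$ is finite for every abelian variety $A$ over a number
field~$K$.
\end{conjecture}

A proof of Conjecture~\ref{st} has recently been announced~\cite{OAI};
see~\cite{Geh} for its consequences for the parity of ranks of abelian
surfaces. This paper shows that such parity phenomena also constrain class
groups, in statements that mention no abelian variety at all.

Call a number field $K$ \emph{admissible} if it is totally imaginary and
$2\cO_K$ is the square of an ideal. Examples are the fields $\Q(\sqrt{-d})$
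with $d\equiv1,2\bmod4$ positive and square-free, and all their finite
extensions. Write $\Cl_K(2)$ for the ray class group of modulus $2\cO_K$,
and set
$$
  r(K)=\dim_{\F_2}\Cl_K(2)\otimes\F_2,\qquad s(K)=r(K)+1\ \in\Z/2\Z .
$$
Extend $r$ and $s$ additively to finite products of admissible fields.

\begin{theorem}[=Thm.~\ref{dihedral}]\label{idihedral}
Assume Conjecture~\ref{st}. Let $K$ be admissible and $N/K$ a dihedral
extension of degree $2p^k$, with $p$ an odd prime. Suppose that its
quadratic subfield $M$ is unramified over $K$, and that every prime of $K$
that ramifies in $N$ splits in $M$. Then for every non-trivial character
$\chi:\Gal(N/M)\to\bar\F_2^\times$,
$$
  \dim\,(\Cl_N(2)\otimes\bar\F_2)^\chi\ \equiv\ r(M)+1 \mod 2 .
$$
\end{theorem}

\begin{theorem}[=Thm.~\ref{lee}]\label{ilee}
Assume Conjecture~\ref{st}. Let $K$ be admissible, and let $A$ and $B$ be
finite products of finite unramified extensions of $K$. If the $K$-algebras
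$A$ and $B$ become isomorphic over an extension of odd degree, then
$s(A)=s(B)$.
\end{theorem}

For instance, if $M$ and $L$ are a quadratic and a cubic subfield of an
unramified $\mathrm S_3$-extension of $K$, then $r(K)+r(M)+r(L)$ is odd.

The scope of these results is limited. We prove no new case of the parity
conjecture, and we do not address the distribution of root numbers. We have
not verified the argument in~\cite{OAI}, so Conjecture~\ref{st} is kept as
an explicit hypothesis wherever it is used.

\subsection{The method}

The modulus $2$ is chosen because the dual of $\Cl_F(2)\otimes\F_2$ is then
a Selmer group with self-dual local conditions (\S\ref{sselmer}). Let $N/K$
be as in Theorem~\ref{idihedral}, let $f$ be a monic polynomial defining a
subfield of degree $p^k$, and let $J$ be the Jacobian of $y^2=f(x)$. The
$2$-Selmer groups of $J$ and the class groups that interest us lie in the
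same Galois cohomology groups. Comparing their local conditions gives the
following unconditional statement.

\begin{theorem}[see Thm.~\ref{compare}]
With $N/M/K$, $\chi$ and $J$ as above,
$$
  \dim\,(\Cl_N(2)\otimes\bar\F_2)^\chi+r(M)+1\ \equiv\
  \rk_2J/M+\dim_\chi\cX_2(J/N)\mod2 .
$$
\end{theorem}

Here $\cX_2$ is the dual $2^\infty$-Selmer group and $\rk_2$ its dimension.
If it is replaced by the $p^\infty$-Selmer group, the right-hand side is
even by a theorem of T.~and V.~Dokchitser~\cite{Squarity}. Finiteness of
$\sha$ is needed only to pass from $p$ to~$2$.

The link between $2$-Selmer groups and class groups goes back to
Brumer--Kramer~\cite{BK} and Schaefer~\cite{SchCl}. Li~\cite{Li} combines
it with root numbers to determine Selmer ranks from class groups, whereas
we eliminate the curve altogether. The use of quadratic forms to compare
Selmer groups is due to Poonen--Rains~\cite{PR} and
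Klagsbrun--Mazur--Rubin~\cite{KMR}. The induction in \S\ref{sunram} is
modelled on the reduction of the parity conjecture to $2$-groups
in~\cite{DM}.

\subsection{Other consequences}

If $K$ is viewed as a $3$-manifold, then $s(K)$ plays the role of the
semicharacteristic $b_0+b_1$ with $\F_2$-coefficients.
Theorem~\ref{ilee} then corresponds to Lee's work on semicharacteristics
of coverings~\cite{Lee}; related parity constraints on $3$-manifold groups
appear in~\cite{SW}. Lee's theory recovers Milnor's theorem~\cite{Mil} that
a finite group acting freely on a mod~$2$ homology sphere has at most one
involution. The arithmetic version reads:

\begin{theorem}[=Thm.~\ref{milnor}]
Assume Conjecture~\ref{st}. Let $N/K$ be an unramified Galois extension of
admissible fields. If $\Cl_N(2)$ has odd order, then $\Gal(N/K)$ has at
most one element of order~$2$.
\end{theorem}

Milnor's theorem does not follow from Poincar\'e duality, as $\mathrm S_3$
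acts freely on a finite complex homotopy equivalent to the
$3$-sphere~\cite{Swa}. This suggests why some input beyond class field
theory should be needed here.

Theorem~\ref{idihedral} also produces large class groups, in the way that
Mazur and Rubin~\cite{MR} produce large Selmer groups. When $r(M)$ is even,
$r$ grows at least linearly with the degree in suitable anticyclotomic
$\Z_p$-towers over~$M$ (Corollary~\ref{tower}).

\subsection{Notation}\label{ssnot}

Throughout, $K$ is admissible. Its finite extensions are then admissible
too. The letter $v$ denotes a place of $K$, and $A_v=A\otimes_KK_v$.
Congruences between integers are modulo~$2$.

\medskip
\begin{tabular}{ll}
$H(A)$ & $A^\times/A^{\times2}$, for an \'etale algebra $A$.\\
$(\alpha,\beta)$ & Hilbert symbol on an \'etale $K_v$-algebra (product over its factors).\\
$\cX_p(J/F)$ & Pontryagin dual of the $p^\infty$-Selmer group, tensored with $\Q_p$.\\
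$\rk_pJ/F$ & the dimension of $\cX_p(J/F)$.\\
$\sha_0(J/F)$ & $\sha(J/F)[2^\infty]$ modulo its maximal divisible subgroup.\\
$\dim_\chi X$ & multiplicity of a character $\chi$ of odd order in $X$, which is\\
 & a representation over $\F_2$ or (lifting $\chi$) over $\Q_2$.
\end{tabular}
\medskip

Let $N/K$ be Galois with group $G$. Galois cohomology groups, and their
subquotients stable under restriction, norm and conjugation, form
\emph{cohomological Mackey functors} $F\mapsto\cM(F)$ on the intermediate
fields. By Yoshida's theorem~\cite{Yos}, such a functor with values in
$\F_2$-vector spaces (or $\Z_2$-modules) is an additive functor of the
permutation module of $G/\Gal(N/F)$ over $\F_2$ (or $\Z_2$).

\section{Ray class groups as Selmer groups}\label{sselmer}

\begin{definition}
Let $A$ be an \'etale $K_v$-algebra. For finite $v$, write
$U(A)\subset H(A)$ for the image of the units of $\cO_A$ that are congruent
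to $1$ modulo~$2$. (For $v\nmid2$ these are all the units.) For infinite
$v$ we have $H(A)=0$, and we set $U(A)=0$.
\end{definition}

These subgroups are preserved by restriction, norm and conjugation.

\begin{lemma}\label{local}
Let $v$ be finite and $A$ an \'etale $K_v$-algebra.
\begin{enumerate}
\item $U(A)$ is its own annihilator under the Hilbert symbol.
\item Suppose a cyclic group $C$ of odd order acts $K_v$-linearly on $A$,
making it a Galois algebra over $A^C$. Then
$\dim_\chi U(A)-\dim_\chi\mu_2(A)$ is the same for all characters $\chi$
of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\nmid2$, the first claim is standard. The difference in (2) is then
zero, because $\cO_A^\times$ has finite pro-$2$ part.

Suppose $v|2$. Write $\cO=\cO_A$, choose $\lambda\in K_v$ with
$\lambda^2\cO=2\cO$, and set $U_1=1+\lambda\cO$ and $U_2=1+2\cO$. We have
$x^2\in U_2$ if and only if $x\in U_1$, so $U(A)=U_2/U_1^2$.

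We compute in the Grothendieck group of finite $\Z_2[C]$-modules. For a
finitely generated module $X$, the class $[X/2X]-[X[2]]$ depends only on
$X\otimes\Q_2$. Using the logarithm, we get
$[U_1/U_1^2]=[\mu_2(A)]+[\cO/2\cO]$. Also
$[U_1/U_2]=[\cO/\lambda\cO]=\frac12[\cO/2\cO]$. Therefore
$$
  [U(A)]=[\mu_2(A)]+\tfrac12[\cO/2\cO].
$$
This proves (2), since $A$ is free over $\Q_2[C]$. For trivial $C$ it shows
that $|U(A)|^2=|H(A)|$.

It remains to check that $U(A)$ is isotropic. We may assume that $A$ is a
field, with maximal ideal $\mathfrak m$. As the residue field is perfect,
every element of $U_2$ is a square times $1-a$ for some
$a\in2\mathfrak m$. For non-zero $a,b\in2\mathfrak m$, the element
$1-ab=(1-a)+a(1-b)$ lies in $1+4\mathfrak m$, and so is a square. Hence
$(1-a,a(1-b))=1$. Since $(1-a,a)=1$, we get $(1-a,1-b)=1$.
\end{proof}

For a finite \'etale $K$-algebra $F$, set
$$
  \Sel(F)=\{\alpha\in H(F):\ \alpha\in U(F_v)\text{ for all }v\}.
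$$
By Lemma~\ref{local}(1), $\alpha$ lies in $\Sel(F)$ exactly when the idele
class character $(\alpha,\cdot)$ kills every $U(F_v)$. So for a field $F$
there is a Galois-equivariant isomorphism
$$
  \Sel(F)\cong\Hom(\Cl_F(2),\pm1).
$$
In particular $\dim\Sel(F)=r(F)$.

\begin{notation}\label{large}
Call a finite set $S$ of places of $K$ \emph{large for $F$} if it contains
the places above $2$ and $\infty$, and the ring of $S$-integers $\cO_{F,S}$
has odd class number. Then $\Lambda(F)=\cO_{F,S}^\times/\cO_{F,S}^{\times2}$
consists of all classes with even valuation outside $S$. By class field
theory and the unit theorem, it embeds in $\bigoplus_{v\in S}H(F_v)$ as its
own annihilator. Its intersection with $\bigoplus_{v\in S}U(F_v)$ is
$\Sel(F)$.
\end{notation}

\begin{lemma}\label{cyclic}
If $F'/F$ is a cyclic extension of admissible fields of odd degree, then
$r(F')\equiv r(F)$.
\end{lemma}

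\begin{proof}
Take $K=F$ and $C=\Gal(F'/F)$. As $\Sel(F')^C=\Sel(F)$, it suffices to show
that $\dim_\chi\Sel(F')=\dim_{\chi^{-1}}\Sel(F')$ for all $\chi$.

Let $S$ be large for $F'$. Write $H$ and $U$ for the sums over $S$ of
$H(F'_v)$ and $U(F'_v)$, and $\Lambda=\Lambda(F')$. The $C$-modules
$\Lambda$ and $U$ are self-dual: the first because the $S$-units span a
rational representation, the second by Lemma~\ref{local}(2). Each is its
own annihilator in $H$, so
$\dim_\chi\Lambda=\dim_\chi U=\frac12\dim_\chi H$. Since $\Lambda\cap U$ is
dual to $H/(\Lambda+U)$,
$$
  \dim_{\chi^{-1}}(\Lambda\cap U)=\dim_\chi H/(\Lambda+U)
  =\dim_\chi(\Lambda\cap U). \qedhere
$$
\end{proof}

\section{Quadratic forms}\label{squad}

To compare parities of Selmer groups we need a quadratic refinement of the
Hilbert symbol. It is supplied by the Weil index.

Fix a non-trivial additive character $\psi$ of the adeles of $K$, trivial
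on $K$. For an \'etale $K_v$-algebra $A$ and $\alpha\in A^\times$, let
$\gamma_A(\alpha)$ be the Weil index of
$x\mapsto\psi_v(\Tr_{A/K_v}\alpha x^2)$, and put
$q_A(\alpha)=\gamma_A(\alpha)/\gamma_A(1)$. This is a function on $H(A)$,
and by~\cite{Wei},
\begin{equation}\label{weil}
  q_A(\alpha\beta)=q_A(\alpha)\,q_A(\beta)\,(\alpha,\beta),\qquad\quad
  \prod\nolimits_vq_{F_v}(\xi)=1\quad(\xi\in F^\times)
\end{equation}
for every finite \'etale $K$-algebra $F$. In particular, $q_A$ restricts to
a character $U(A)\to\pm1$.

\begin{lemma}\label{norm}
Let $A$ be a finite extension of $K_v$, and $A'$ a product of copies of $A$
and of its unramified quadratic extension. Then
$q_{A'}(\alpha)=q_A(\Nm_{A'/A}\alpha)$ for all $\alpha\in U(A')$.
\end{lemma}

\begin{proof}
Both sides are characters of $U(A')$, so we may assume that
$A'=A(\sqrt\delta)$ is the unramified quadratic extension. Note that
$\delta\in U(A)$. Represent $\alpha$ by a unit congruent to $1$ modulo~$2$.

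The binary form $\Tr_{A'/A}(\alpha x^2)$ represents some $u\in U(A)$. For
$v\nmid2$ this holds because the form is unimodular. For $v|2$, take an
integral $x$ of trace $1$, so that
$\Tr(\alpha x^2)\equiv\Tr(x)^2\equiv1\bmod2$. The form is therefore
$\langle u,u\delta\Nm\alpha\rangle$, and
$$
  \gamma_{A'}(\alpha)=\gamma_A(1)^2\,q_A(u)\,q_A(u\delta\Nm\alpha)
  =\gamma_A(1)^2\,q_A(\delta)\,q_A(\Nm\alpha).
$$
Now divide by the same formula for $\alpha=1$.
\end{proof}

A \emph{Lagrangian} of a non-degenerate quadratic space is a subspace of
half the dimension on which the form vanishes. We identify $\pm1$
with~$\F_2$.

\begin{lemma}\label{three}
Let $\F$ be a finite field of characteristic $2$ and $Z$ a finite
$\F$-vector space. Let $Q:Z\to\F_2$ be a quadratic form over $\F_2$ whose
polar form is non-degenerate and satisfies $(ax,y)=(x,ay)$ for $a\in\F$.
If $\Lambda$, $W$ and $U$ are Lagrangians that are $\F$-subspaces, then
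$$
  \dim_\F(\Lambda\cap W)+\dim_\F(\Lambda\cap U)\equiv\dim_\F W/(W\cap U).
$$
\end{lemma}

\begin{proof}
Write $(x,y)=\Tr_{\F/\F_2}b(x,y)$ with $b$ bilinear over $\F$. Then $b$ is
alternating, as $\Tr(a^2b(x,x))=(ax,ax)=0$ for all $a$. Choose an
$\F$-quadratic form $Q_0$ with polar form $b$. The function $Q+\Tr Q_0$ is
additive, so it equals $\Tr\ell=\Tr\ell^2$ for some $\F$-linear $\ell$.
Thus $Q=\Tr Q_1$ for the $\F$-quadratic form $Q_1=Q_0+\ell^2$.

Since $Q(ax)=\Tr(a^2Q_1(x))$, our three subspaces are Lagrangians for
$Q_1$. The Lagrangians of $Q_1$ fall into two families, and two of them lie
in the same family if and only if their intersection has even codimension
in each (see e.g.\ \cite{KMR}~\S2). The lemma follows.
\end{proof}

\section{Comparison with a Jacobian}\label{scompare}

No conjectures are assumed in this section.

\begin{notation}\label{setup}
Let $N/K$ be dihedral of degree $2n$ with $n\ge3$ odd. Write
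$G=C\rtimes\langle\tau\rangle$ for its Galois group, $M=N^C$ and
$L=N^\tau$. Assume that $M/K$ is unramified, and that every prime of $K$
that ramifies in $N$ splits in $M$. Thus every place $v$ is of one of two
kinds:
\begin{itemize}
\item \emph{split} in $M$, with decomposition group contained in $C$;
\item \emph{inert} in $M$ and unramified in $N$, with decomposition group
of order~$2$.
\end{itemize}
Fix a non-trivial character $\chi:C\to\bar\F_2^\times$. As $\tau$ inverts
$C$, the characters $\chi$ and $\chi^{-1}$ have the same multiplicity in
any representation of $G$.

Choose a monic $f\in K[x]$ for which $R=K[x]/(f)$ is isomorphic to $L$. Let
$\theta\in R$ be the class of $x$, and $J$ the Jacobian of $y^2=f(x)$.
\end{notation}

\subsection{Two Selmer groups}

Let $F$ be an intermediate field of $N/K$. By~\cite{Sch2},
$$
  V(F):=H^1(F,J[2])=\ker\bigl(\Nm:H(R\otimes F)\to H(F)\bigr),
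$$
and similarly over $F_v$. Because $n$ is odd,
$H(R\otimes F_v)=H(F_v)\oplus V(F_v)$. This decomposition is orthogonal for
the Hilbert symbol and compatible with $U$. We consider two subspaces of
$V(F_v)$:
$$
  W(F_v)=\text{image of }J(F_v)/2J(F_v),\qquad
  U'(F_v)=V(F_v)\cap U(R\otimes F_v).
$$
Both have half the dimension of $V(F_v)$, by local duality and
Lemma~\ref{local}. The first defines $\Sel_2(J/F)$. The second defines a
group $\Sel'(F)$ with
\begin{equation}\label{split}
  \Sel(R\otimes F)=\Sel(F)\oplus\Sel'(F).
\end{equation}
Their discrepancy at $v$ is measured by
$$
  \cD_v(F)=W(F_v)/(W(F_v)\cap U'(F_v)).
$$
All of these are cohomological Mackey functors in $F$.

For $\alpha\in V(F_v)$, define
$$
  Q_F(\alpha)=
  \frac{\gamma_{R\otimes F_v}(\alpha/f'(\theta))}
       {\gamma_{R\otimes F_v}(1/f'(\theta))}
  =q_{R\otimes F_v}(\alpha)\,(\alpha,f'(\theta)).
$$
Its square is $(\alpha,-1)=(\Nm\alpha,-1)=1$. So by \eqref{weil}, $Q_F$ is
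a quadratic form whose polar form is the Hilbert symbol. For
$\alpha\in W(F_v)$, the $F_v$-valued forms $\Tr(\alpha x^2/f'(\theta))$ and
$\Tr(x^2/f'(\theta))$ on $R\otimes F_v$ are isometric (\cite{BG}~\S5).
Hence $W(F_v)$ is a Lagrangian for $Q_F$.

Fix a set $S$ that is large for all intermediate fields of $N/K$. Enlarge
it so that outside $S$ the character $\psi_v$ has conductor $\cO_v$ and $f$
is integral with unit discriminant. For $v\notin S$, both $W(F_v)$ and
$U'(F_v)$ consist of the unramified classes. By \eqref{weil} and
Notation~\ref{large}, the group
$$
  \Lambda'(F)=V(F)\cap\Lambda(R\otimes F)
$$
is a Lagrangian in $\bigoplus_{v\in S}V(F_v)$. Its intersections with
$\bigoplus_SW(F_v)$ and $\bigoplus_SU'(F_v)$ are $\Sel_2(J/F)$ and
$\Sel'(F)$.

The form $Q_F$ need not vanish on $U'(F_v)$, so Lemma~\ref{three} does not
apply directly. Over $M$ we modify the form, and over $L$ we pass to a
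direct summand.

\begin{lemma}\label{overM}
$\dim\Sel_2(J/M)+\dim\Sel'(M)\equiv\sum_{v\in S}\dim\cD_v(M)$.
\end{lemma}

\begin{proof}
On $V(M_v)$ put $\tilde Q(\alpha)=Q_M(\alpha)Q_K(\Nm_{M/K}\alpha)$. By the
projection formula, its polar form is
$(\alpha,\beta)(\alpha,\beta\cdot\tau\beta)=(\alpha,\tau\beta)$, which is
non-degenerate. Norms preserve $W$ and $\Lambda'$, so these remain
Lagrangian for $\tilde Q$. As $M/K$ is unramified, Lemma~\ref{norm} and the
projection formula give $Q_M(\alpha)=Q_K(\Nm_{M/K}\alpha)$ for
$\alpha\in U'(M_v)$. So $U'(M_v)$ is a Lagrangian as well, and
Lemma~\ref{three} applies with $\F=\F_2$.
\end{proof}

The endomorphism ring of the permutation module
$\Z_2[G/\langle\tau\rangle]$ is $\Z_2[C]^\tau$, a product of unramified
discrete valuation rings. It acts on $\cM(L)$ for every cohomological
Mackey functor $\cM$ over $\Z_2$. The element $g+g^{-1}$ acts as
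$$
  \Nm_{N/L}\circ\,g\circ\Res=\Nm_{N/L}\circ\,g^{-1}\circ\Res .
$$
It follows that the action is self-adjoint for the Hilbert symbol and for
the Cassels--Tate pairing.

Let $\cO_\chi$ be the factor of $\Z_2[C]^\tau$ determined by $\chi$, let
$\F$ be its residue field, and let $\cM(L)_\chi$ be the corresponding
summand. If $\cM$ is killed by $2$, then
\begin{equation}\label{hecke}
  \dim_\F\cM(L)_\chi=\dim_\chi\cM(N),\qquad \Nm_{L/K}\cM(L)_\chi=0.
\end{equation}
Indeed, extend scalars to $\bar\F_2$. The summands of the permutation
modules of $G/\langle\tau\rangle$ and of $G$ that are cut out by $\chi$ are
both isomorphic to the simple module $\Ind_C^G\chi$. So \eqref{hecke}
follows from Yoshida's theorem.

\begin{lemma}\label{overL}
$\dim_\chi\Sel_2(J/N)+\dim_\chi\Sel'(N)\equiv
\sum_{v\in S}\dim_\chi\cD_v(N)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{three} to $Q_L$ on the orthogonal summand
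$\bigoplus_SV(L_v)_\chi$. By \eqref{hecke}, it is enough to show that
$Q_L(\alpha)=1$ for every $\alpha\in U'(L_v)$ with trivial norm to $K_v$.

If $v$ is inert, then $L_v\cong K_v\times M_v^{(n-1)/2}$. By
Lemma~\ref{norm} and the projection formula,
$Q_L(\alpha)=Q_K(\Nm_{L/K}\alpha)=1$.

If $v$ is split, then $L_v\cong N\otimes_MM_w$ for a place $w|v$ of $M$, so
$C$ acts on $L_v$. The restriction of $Q_L$ to $U'(L_v)$ is a $C$-invariant
character. As $n$ is odd, $Q_L(\alpha)=Q_L(\prod_{g\in C}g\alpha)=1$.
\end{proof}

\subsection{Local and global terms}

\begin{lemma}\label{terms}
$\dim_\chi\cD_v(N)\equiv\dim\cD_v(M)$ for every place $v$.
\end{lemma}

\begin{proof}
Both sides are zero for infinite $v$. If $v$ is inert, the place of $M$
above it splits completely in $N$. Then
$\cD_v(N)\cong\cD_v(M)\otimes\F_2[C]$, and the two sides are equal.

Suppose $v$ is finite and split. The right-hand side is $2\dim\cD_v(K)$.
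Let $B=N\otimes_MM_w$ for one of the two places $w|v$ of $M$, and write
$W=W(B)$ and $U'=U'(B)$. As $\tau$ swaps the two places and inverts $C$,
\begin{equation}\label{twoterms}
  \dim_\chi\cD_v(N)=\dim_\chi\frac W{W\cap U'}
  +\dim_{\chi^{-1}}\frac W{W\cap U'}.
\end{equation}
Both $W$ and $U'$ are their own annihilators, so $W/(W\cap U')$ is dual to
$U'/(W\cap U')$. Therefore \eqref{twoterms} is congruent to
$\dim_\chi W+\dim_\chi U'$.

We claim that $W\cong U'$ as $C$-modules. By Lemma~\ref{local}(2), applied
to $R\otimes B$ and to $B$, the class of $U'$ differs from that of
$J(B)[2]$ by a multiple of the regular representation. The same holds for
$W=J(B)/2J(B)$. This is because the pro-$2$ part of $J(B)$ is finite if
$v\nmid2$, and is commensurable with a lattice in the free $\Q_2[C]$-module
$\mathrm{Lie}(J)\otimes B$ if $v|2$. Since $\dim W=\dim U'$, the claim
follows, and \eqref{twoterms} is even.
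\end{proof}

\begin{theorem}\label{compare}
In the setting of Notation~\ref{setup},
$$
  \dim_\chi\Sel(N)+r(M)+1\equiv\rk_2J/M+\dim_\chi\cX_2(J/N).
$$
\end{theorem}

\begin{proof}
By Lemmas \ref{overM}, \ref{overL} and~\ref{terms},
\begin{equation}\label{four}
  \dim\Sel_2(J/M)+\dim\Sel'(M)\equiv
  \dim_\chi\Sel_2(J/N)+\dim_\chi\Sel'(N).
\end{equation}
We evaluate the four terms.

As $R\otimes M\cong N$, we get $\dim\Sel'(M)=r(N)-r(M)$ from \eqref{split}.
This is even by Lemma~\ref{cyclic}. Next, $R\otimes N$ is a product of $n$
copies of $N$, which $C$ permutes simply transitively. So
$\Sel(R\otimes N)$ is free of rank $r(N)$ over $\F_2[C]$, and
$$
  \dim_\chi\Sel'(N)=r(N)-\dim_\chi\Sel(N)\equiv r(M)+\dim_\chi\Sel(N).
$$

As a $C$-module, $J[2]=J(N)[2]$ is the regular representation with the
trivial character removed. Thus $J(M)[2]=0$ and $\dim_\chi J(N)[2]=1$. The
Kummer sequence gives
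\begin{align*}
  \dim\Sel_2(J/M)&=\rk_2J/M+\dim\sha_0(J/M)[2],\\
  \dim_\chi\Sel_2(J/N)&=\dim_\chi\cX_2(J/N)+1+\dim_\chi\sha_0(J/N)[2].
\end{align*}
It remains to show that the two terms involving $\sha_0$ are even.

The curve has a rational point at infinity, so the principal polarisation
of $J$ comes from a rational divisor. The Cassels--Tate pairing on $\sha_0$
is therefore non-degenerate and alternating (see~\cite{PS}). This deals
with the first term. By \eqref{hecke}, the second is
$\dim_\F\sha_0(J/L)_\chi[2]$. On $\sha_0(J/L)_\chi$ the pairing is the
trace of a non-degenerate $\cO_\chi$-bilinear pairing $b$, and
$\Tr(a^2b(x,x))=0$ for all $a\in\cO_\chi$. The squares span $\cO_\chi$ over
$\Z_2$, so $b$ is alternating. Hence $\sha_0(J/L)_\chi$ is a sum of two
isomorphic $\cO_\chi$-modules, as required.
\end{proof}

\section{Dihedral extensions}\label{sdihedral}

We now compute the right-hand side of Theorem~\ref{compare} at an odd
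prime.

\begin{theorem}[\cite{Squarity} Prop.~4.17]\label{ddthm}
Let $N/K$ be a dihedral extension of number fields of degree $2p$, with $p$
an odd prime, and let $M$ and $L$ be subfields of degree $2$ and $p$. For
every principally polarised abelian variety $A/K$,
$$
  \rk_pA/M+\tfrac2{p-1}(\rk_pA/L-\rk_pA/K)\equiv
  \ord_p\frac{C(A/N)}{C(A/M)} .
$$
\end{theorem}

Here $C(A/F)=\prod_wc_w|\omega/\omega_w^\circ|_w$, where $w$ runs over the
finite places of $F$. The $c_w$ are the Tamagawa numbers, the
$\omega_w^\circ$ are N\'eron differentials, and $\omega$ is a fixed
non-zero exterior form defined over $K$.

\begin{remark}\label{cycdec}
If all decomposition groups in $N/K$ are cyclic, the right-hand side is
even. Indeed, $N\times K\times K$ and $M\times L\times L$ have the same
permutation character. A set acted on by a cyclic group is determined by
its character, so these two algebras become isomorphic over every $K_v$.
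Hence $C(A/N)C(A/K)^2=C(A/M)C(A/L)^2$.
\end{remark}

\begin{theorem}\label{dihedral}
In the setting of Notation~\ref{setup}, suppose that the order of $\chi$ is
a power of a prime $p$, and that the $2$-primary and $p$-primary parts of
$\sha(J/N)$ are finite. Then
$$
  \dim_\chi\Cl_N(2)\otimes\F_2=\dim_\chi\Sel(N)\equiv r(M)+1 .
$$
\end{theorem}

\begin{proof}
By assumption, the $2^\infty$-Selmer and $p^\infty$-Selmer ranks of $J$
equal its Mordell--Weil rank over every intermediate field of $N/K$. Let
$p^k$ be the order of $\chi$. All characters of $C$ of that order occur in
the rational representation $J(N)\otimes\Q$ with the same multiplicity $a$.
By Theorem~\ref{compare}, we have to show that $a\equiv\rk J/M$.

Let $N'$ be the fixed field of $\ker\chi$. Choose a dihedral subgroup of
order $2p$ in $\Gal(N'/K)$, and let $M'$ be the fixed field of its subgroup
of order $p$. Each non-trivial character of $\Gal(N'/M')$ occurs in
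$J(N')\otimes\Q$ with multiplicity $p^{k-1}a$. This multiplicity is the
second term in Theorem~\ref{ddthm}. So by Remark~\ref{cycdec},
$$
  \rk J/M'+p^{k-1}a\equiv0 .
$$
Finally, $\rk J/M'\equiv\rk J/M$, because $M'/M$ is cyclic of odd degree.
\end{proof}

\begin{corollary}\label{tower}
Assume Conjecture~\ref{st}. Let $M/K$ be an unramified quadratic extension
with $r(M)$ even, and $p$ an odd prime such that all primes of $K$ above
$p$ split in $M$. Let $M_\infty/M$ be a $\Z_p^d$-extension, Galois over
$K$, on whose Galois group $\Gal(M/K)$ acts by $-1$. Then for every finite
extension $F$ of $M$ in $M_\infty$,
$$
  r(F)\ge r(M)+[F:M]-1 .
$$
\end{corollary}

\begin{proof}
Every non-trivial character of $\Gal(F/M)$ cuts out a dihedral extension
$N/K$ unramified outside $p$. By Theorem~\ref{dihedral} it occurs in
$\Sel(N)$. This group embeds in $\Sel(F)$, as does $\Sel(M)$, because the
degrees are odd.
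\end{proof}

\begin{example}
Take $K=\Q(\sqrt{-10})$. Its Hilbert class field $M=\Q(\sqrt{-2},\sqrt5)$
has odd class number, and its units are $\pm(\frac{1+\sqrt5}2)^{\Z}$. They
map into the first factor of $(\cO_M/2)^\times\cong\F_4^\times\times\F_4$,
so $r(M)=2$. The prime $3$ is inert in $K$, and hence splits in $M/K$. The
corollary applies to the compositum of $M$ with the anticyclotomic
$\Z_3$-extension of $\Q(\sqrt{-2})$.
\end{example}

\section{Unramified extensions}\label{sunram}

Let $N/K$ be an unramified Galois extension with arbitrary group $G$. A
finite $G$-set corresponds to an \'etale $K$-algebra, so $s$ defines a
homomorphism from the Burnside ring $B(G)$ to $\Z/2\Z$. Its value on a
$G$-set depends only on the permutation module over $\F_2$. This holds for
$r$ by Yoshida's theorem, and it is clear for the number of orbits.

\subsection{The analogue of Lee's theorem}

\begin{lemma}\label{frobenius}
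Assume Conjecture~\ref{st}. Suppose $G=\mathrm C_p\rtimes\mathrm C_m$,
where $p$ is an odd prime, $m\ge1$ is a power of $2$ and the action is
faithful. Let $M$ and $L$ be the fixed fields of $\mathrm C_p$ and
$\mathrm C_m$. Then
$$
  s(K)+s(L)+\tfrac{p-1}m\,s(M)=0 .
$$
\end{lemma}

\begin{proof}
For $m=1$ this is Lemma~\ref{cyclic}, so suppose $m>1$. The group
$\mathrm C_m$ permutes the non-trivial characters of $\mathrm C_p$ freely.
So an $\F_2[G]$-module without $\mathrm C_p$-invariants is determined by
its restriction to $\mathrm C_p$. Comparing the invariants and their
complements, we find
$$
  \F_2[G]\oplus\F_2^{\oplus m}\cong
  \F_2[G/\mathrm C_m]^{\oplus m}\oplus\F_2[G/\mathrm C_p].
$$
Hence $m(r(L)-r(K))=r(N)-r(M)=\sum_{\chi\ne1}\dim_\chi\Sel(N)$. In other
words, $r(L)-r(K)$ is the sum of $\dim_\chi\Sel(N)$ over representatives of
the $\frac{p-1}m$ orbits. Each term is congruent to $s(M)$, by
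Theorem~\ref{dihedral} for the dihedral subgroup of $G$ of order $2p$.
\end{proof}

For a finite group $D$, write $O_2(D)$ for its largest normal $2$-subgroup
and $O^2(D)$ for its smallest normal subgroup of $2$-power index. Call $D$
\emph{hypoelementary} if $D/O_2(D)$ is cyclic; this property passes to
subgroups. The \emph{mark} of a virtual $D$-set at a subgroup is its number
of fixed points. We need two facts, for which see \cite{Ben}~\S\S5.4--5.5.
\begin{itemize}
\item (Conlon) Two $D$-sets with the same marks at all hypoelementary
subgroups have isomorphic permutation modules over $\F_2$.
\item (Dress) Some element of $B(D)\otimes\Z_{(2)}$ has mark $1$ at the
subgroups $D'$ with $O^2(D')=O^2(D)$, and mark $0$ at all others.
\end{itemize}

\begin{theorem}\label{lee}
Assume Conjecture~\ref{st}, and let $P$ be a Sylow $2$-subgroup of $G$.
Then $s$ vanishes on the kernel of $\Res_P:B(G)/2\to B(P)/2$. In
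particular, two \'etale $K$-algebras split by $N$ have the same invariant
$s$ if they become isomorphic over an extension of odd degree.
\end{theorem}

\begin{proof}
Let $D\le G$ be a subgroup that is not a $2$-group. We claim that there is
an $x_D\in B(D)/2$ with the following properties: the coefficient of
$[D/D]$ is $1$, its restriction to every $2$-subgroup is zero, and
$s(\Ind_D^Gx_D)=0$. Write $D_0=O^2(D)\ne1$.

If $D_0$ is not hypoelementary, take an odd multiple of the element given
by Dress's theorem that lies in $B(D)$. The coefficient of $[D/D]$ is its
mark at $D$, which is odd. Its marks vanish at all hypoelementary
subgroups, and these include the $2$-subgroups. The claim now follows from
Conlon's theorem.

If $D_0$ is hypoelementary, then $D_0/O_2(D_0)$ is a non-trivial cyclic
group of odd order. So $D$ has a quotient
$\Gamma=\mathrm C_p\rtimes\mathrm C_m$ as in Lemma~\ref{frobenius}. Take
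$$
  x_D=[\Gamma/\Gamma]+[\Gamma/\mathrm C_m]+\tfrac{p-1}m\,[\Gamma/\mathrm C_p].
$$
Its restriction to $\mathrm C_m$ consists of two fixed points and
$2\frac{p-1}m$ free orbits, and $s$ kills it by the lemma. This proves the
claim.

By Mackey's formula, $\Ind_D^Gx_D$ is killed by $\Res_P$ as well as by $s$.
Suppose $x\in B(G)/2$ has $\Res_Px=0$. Subtracting such elements, starting
with the largest $D$, we may assume that $x\in I/2I$. Here $I\subset B(G)$
is the ideal spanned by the $[G/D]$ with $D$ a $2$-group.

The eigenvalues of multiplication by $[G/P]$ on $I$ are the marks of $G/P$
at the $2$-subgroups, and these are odd. So this multiplication is
injective on $I/2I$. As $[G/P]\cdot x=\Ind_P^G\Res_Px=0$, we get $x=0$.

For the last assertion, let $K'/K$ have odd degree. Then $\Gal(NK'/K')$ is
a subgroup of odd index in $G$, so it contains a Sylow $2$-subgroup.
\end{proof}

\begin{example}
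Suppose $G\cong\mathrm A_5$, and let $L\subset N$ have degree $5$ over $K$.
Under a Sylow $2$-subgroup, the $G$-set of $L$ is the union of a point and
a free orbit, while that of $N$ is a union of $15$ free orbits. So
$r(K)+r(L)+r(N)$ is odd.
\end{example}

\subsection{The analogue of Milnor's theorem}

\begin{theorem}\label{milnor}
Assume Conjecture~\ref{st}. If $\Cl_N(2)$ has odd order, then $G$ has at
most one element of order~$2$.
\end{theorem}

\begin{proof}
Two distinct involutions generate a dihedral group. Enlarging $K$, we need
only rule out the dihedral groups of order $2p$ with $p$ an odd prime, and
$\mathrm C_2\times\mathrm C_2$.

In the first case, $\Sel(M)$ embeds in $\Sel(N)=0$. So $r(M)=0$, and
Theorem~\ref{dihedral} shows that $\Sel(N)\ne0$, a contradiction.

The second case uses only class field theory. Write
$2\cO_K=\mathfrak a^2$. For $j=1,2$, let $\mathcal U_j$ be the group of
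unit ideles of $N$ that are congruent to $1$ modulo $\mathfrak a^j$, and
set $E_j=N^\times\cap\mathcal U_j$. As $N/K$ is unramified, $\mathcal U_j$
is cohomologically trivial. By assumption, $\mathcal U_j/E_j$ has odd index
in the idele class group. Tate's theorem on class formations therefore
gives
$$
  \hat H^i(G,E_j)\cong\hat H^{i-3}(G,\Z),
$$
compatibly with the inclusion $E_2\subset E_1$.

Since $\Sel(N)=0$, every element of $E_2$ is a square, necessarily of an
element of $E_1$. So there is an exact sequence
$$
  1\longrightarrow\pm1\longrightarrow E_1
  \xrightarrow{\,x\mapsto x^2\,}E_2\longrightarrow1,
$$
and squaring induces multiplication by $2$ on $\hat H^{i-3}(G,\Z)$. Thus
$$
  |\hat H^4(G,\pm1)|=|\hat H^0(G,\Z)/2|\cdot|\hat H^1(G,\Z)[2]|=2 .
$$
But $H^4(\mathrm C_2\times\mathrm C_2,\F_2)$ has order $2^5$.
\end{proof}

\end{document}
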